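\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pw}{^{[p-1]}}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}

\begin{document}
\title[Auerbach bases]{Auerbach bases in $C(K)$ and in\\ uniformly convex, uniformly smooth spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Auerbach basis of a Banach space is a fundamental and total biorthogonal system in which all vectors and all functionals have norm one. We answer the question whether $C[0,1]$ has such a basis. In fact, for every compact metric space $K$ we construct an Auerbach basis of $C(K)$ which is also a Schauder basis. Moreover, we construct an Auerbach basis in every real separable uniformly convex and uniformly smooth space which is not near-Hilbert.

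For these spaces our results remove the $\eps$ from the $(1+\eps)$-bounded bases of Pe\l czy\'nski and Plichko, and they extend a theorem of Bogucki for countable $K$. Parts of the proofs resemble the diagonal-to-diagonal technique of Bownik and Jasper.
\end{abstract}

\keywords{Auerbach basis, normal basis, Markushevich basis, duality map}
\subjclass{Primary: 46B15, Secondary: 46B20, 46E15}
\maketitle

\section{Introduction}

The classical lemma of Auerbach says that every normed space of dimension $N$ has a basis $x_1,\ldots,x_N$ whose coordinate functionals $f_1,\ldots,f_N$ satisfy
\begin{equation}\label{auer}
\|x_i\|=\|f_i\|=1 \qquad\text{for all } i.
\end{equation}
In a Euclidean space these are exactly the orthonormal bases, and in other spaces they serve as the standard substitute. Their number was estimated by topological methods by Weber and Wojciechowski \cite{ww}.

The infinite-dimensional version of the lemma has been studied since the time of Banach's book \cite{ban}. We are concerned with the following problem, whose terms are explained in Definition \ref{abasis}.

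\begin{problem}\label{prob}
Which separable Banach spaces have an Auerbach basis? In particular, does $C[0,1]$ have one?
\end{problem}

Day \cite{day} used the Borsuk-Ulam theorem to find an infinite biorthogonal system satisfying \eqref{auer} in every infinite-dimensional Banach space. His system need not span the space. In the other direction, Ovsepian and Pe\l czy\'nski \cite{op} proved that every separable space has a fundamental and total biorthogonal system with $\sup_i\|x_i\|\|f_i\|<\infty$. Pe\l czy\'nski \cite{pel} and Plichko \cite{pli} lowered the bound to $1+\eps$. Vershynin \cite{ver} obtained $\|x_i\|\|f_i\|\le 1+\eps_i$ for any positive sequence with $\sum\eps_i^2=\infty$. For nonseparable spaces without Auerbach bases we refer to \cite{glt,hkr}.

Exact results have been available for special spaces only. The Haar system is an Auerbach basis for the continuous functions on the Cantor set, and the characters form one for the complex continuous functions on the circle. Answering a question of Pe\l czy\'nski, Bogucki \cite{bog} constructed Auerbach bases in the finite-codimensional subspaces of $c_0$ and in $C(K)$ for countable $K$. The case of $C[0,1]$ is recorded as open in the recent paper of Tselishchev \cite{tse}.

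The same difficulty, meeting infinitely many equalities exactly without losing completeness, arises when one prescribes the diagonal of an operator. Bownik and Jasper \cite{bj}, building on their work with Siudeja \cite{bjs}, overcame it for compact self-adjoint operators by diagonal-to-diagonal results. One starts from a basis with the wrong diagonal, divides it into blocks, and corrects each block by two-dimensional rotations, called convex moves. An unwanted term can even be made to disappear, by spreading its basis vector over many other basis vectors \cite[Theorem 4.9]{bj}.

Some of our steps are analogues of these operations for biorthogonal systems, with the sequence $(\|x_i\|\|f_i\|)$ in the role of the diagonal. The theorems of \cite{bj} concern Hilbert spaces and are not themselves used. We need the following terminology.

\begin{defn}\label{abasis}
A biorthogonal system $(x_i,f_i)$ in a Banach space $X$ is an {\it Auerbach system} if \eqref{auer} holds. It is an {\it Auerbach basis} if, in addition, the vectors $x_i$ span a dense subspace of $X$ and the functionals $f_i$ separate the points of $X$. The space $X$ is {\it near-Hilbert} if it has type $2-\eps$ and cotype $2+\eps$ for every $\eps\in(0,1)$.
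\end{defn}

Our first result settles the case of $C[0,1]$ in a stronger form than was asked.

\begin{thm}\label{main1}
Let $K$ be a compact metric space. Then the real or complex space $C(K)$ has an Auerbach basis which is also a Schauder basis with basis constant at most $2$.
\end{thm}

Our second result requires no structure of a function space, and not even the approximation property.

\begin{thm}\label{main2}
Let $X$ be a real separable Banach space which is uniformly convex and uniformly smooth. If $X$ is not near-Hilbert, then $X$ has an Auerbach basis.
\end{thm}

Both theorems refer to the given norm of the space. Theorem \ref{main2} yields Auerbach bases in all subspaces and quotients of $\ell_p$ and in the Sobolev spaces $W^{k,p}$ for $1<p<\infty$, see Corollary \ref{examples}. We do not obtain a description of all separable spaces with an Auerbach basis.

Each theorem is proved in two steps. The first step toward Theorem \ref{main1} is the finite-dimensional Theorem \ref{dyadic}. Adding a node to an interpolation scheme, as in the Faber-Schauder basis, creates a pair with $\|x\|\|f\|=2$. We show that after suitable duplications of the old nodes, one convex move turns this pair and a pair of norm one into two pairs of norm one. The second step transfers the construction to $C(K)$. It uses the approximation of $C(K)$ by spaces $\ell_\infty^n$ that is familiar from Michael and Pe\l czy\'nski \cite{mp} and Lazar and Lindenstrauss \cite{ll}.

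The first step toward Theorem \ref{main2} is Theorem \ref{step}, in which a prescribed vector disappears into a long block of new basis vectors and is recovered from their average. Averaging of this kind goes back to \cite{op,pel}, where it causes a small loss in the norms. We avoid the loss by means of Brouwer's theorem. The parameters needed for this come from the failure of weak continuity of the duality map of $L_p$ for $p\ne2$, a phenomenon observed by Opial \cite{opi}. The second step applies Theorem \ref{step} alternately in $X$ and $X^*$. Each vector is moved infinitely often by summable amounts, as happens to the distinguished vector in \cite[Lemma 6.2]{bj}.

\section{Preliminary results on Auerbach extensions}

In this section we reduce the construction of an Auerbach basis to a sequence of finite-dimensional problems. In Sections 2--4 the scalars may be real or complex. We write $y\otimes g$ for the operator $x\mapsto g(x)y$.

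A {\it convex move} replaces two members $(u,u^*)$ and $(v,v^*)$ of a biorthogonal system by
\begin{equation}\label{move}
\Big(u+v,\ \frac{u^*+v^*}2\Big) \qquad\text{and}\qquad \Big(u-v,\ \frac{u^*-v^*}2\Big).
\end{equation}
Up to normalization, this is the move of \cite[Lemma 4.2]{bj} with equal weights. It preserves biorthogonality and the operator $u\otimes u^*+v\otimes v^*$.

\begin{defn}\label{ext}
Let $E\subset F$ be nonzero finite-dimensional normed spaces. We call $F$ an {\it Auerbach extension} of $E$ if there are a norm one projection $P$ of $F$ onto $E$ and an Auerbach system $(y_j,g_j)_{j=1}^m$ in $F$, $m\ge0$, such that:
\begin{enumerate}[(i)]
\item $Py_j=0$ and $g_j|_E=0$ for all $j$,
\item $P+\sum_{j=1}^m y_j\otimes g_j$ is the identity of $F$,
\item $\|P+\sum_{j=1}^k y_j\otimes g_j\|\le2$ for all $k\le m$.
\end{enumerate}
A linear isometric embedding $M\colon E\to F$ is {\it admissible} if $F$ is an Auerbach extension of $M(E)$.
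\end{defn}

The next lemma lets us work with one block at a time. It plays the part of \cite[Lemma 4.5]{bj}.

\begin{lem}\label{concat}
\begin{enumerate}[(i)]
\item A composition of admissible embeddings is admissible.
\item Let $E_0\subset E_1\subset\ldots$ be subspaces with dense union in a Banach space $X$. If $\dim E_0=1$ and each $E_{n+1}$ is an Auerbach extension of $E_n$, then $X$ has an Auerbach basis which is a Schauder basis with constant at most $2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $E\subset F$ and $F\subset G$ be Auerbach extensions with data $P,(y_j,g_j)$ and $P',(y'_j,g'_j)$. For $E\subset G$ take the projection $PP'$ and the pairs $(y_j,g_jP')$ followed by the pairs $(y'_j,g'_j)$. They form an Auerbach system, because $\|P'\|=1$, $P'y_j'=0$, and $g_j'|_F=0$. Condition (i) of Definition \ref{ext} is clear. Conditions (ii) and (iii) hold since the partial sums have one of the forms
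\[
\Big(P+\sum_{j\le k}y_j\otimes g_j\Big)P' \qquad\text{or}\qquad P'+\sum_{j\le k}y'_j\otimes g'_j.
\]

(ii) Let $P_n\colon E_{n+1}\to E_n$ and $(y_{n,j},g_{n,j})_j$ be the data of the $n$th extension. The maps $P_nP_{n+1}\cdots P_{l-1}\colon E_l\to E_n$, $l>n$, are compatible, so they extend to a norm one projection $\tilde P_n$ of $X$ onto $E_n$. Take an Auerbach basis $(x_0,f_0)$ of $E_0$. List $(x_0,f_0\tilde P_0)$ first, and then the blocks $(y_{n,j},g_{n,j}\tilde P_{n+1})_j$ for $n=0,1,\ldots$. As in (i), this is an Auerbach system. Its partial sum operators are
\[
\Big(P_n+\sum_{j\le k}y_{n,j}\otimes g_{n,j}\Big)\tilde P_{n+1}.
\]
They have norm at most $2$ and eventually fix each vector of $\bigcup E_n$. Hence, they converge strongly to the identity.
\end{proof}

\section{Basis-to-basis results for the supremum norm}

This section shows that one can adjoin to $\ell_\infty^n$ any dyadic averages of the coordinates, provided that some copies of the coordinates are adjoined as well. We denote the unit vectors of $\ell_\infty(A)$ by $e_a$ and the coordinate functionals by $e_a^*$.

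\begin{thm}\label{dyadic}
Let $A^\circ\subset A$ and $C$ be finite sets, $A^\circ\ne\varnothing$. For each $c\in C$ let $p_c$ be a probability vector on $A^\circ$ with dyadic rational entries. Then there are a finite set $D$ and a map $\nu\colon D\to A^\circ$ such that the embedding $M\colon\ell_\infty(A)\to\ell_\infty(A\sqcup C\sqcup D)$ given by
\begin{equation}\label{dyadic0}
(Mx)(b)=\begin{cases} x(b) & b\in A,\\ \sum_{a\in A^\circ}p_b(a)x(a) & b\in C,\\ x(\nu(b)) & b\in D,\end{cases}
\end{equation}
is admissible.
\end{thm}

We begin with the duplication of a single coordinate.

\begin{lem}\label{dup}
Let $A$ be finite and $a\in A$. The embedding $\ell_\infty(A)\to\ell_\infty(A\sqcup\{a'\})$ which extends $x$ by $x(a')=x(a)$ is admissible.
\end{lem}

\begin{proof}
Let $P$ replace the coordinates $a$ and $a'$ by their mean, and take the single pair $(e_a-e_{a'},(e_a^*-e_{a'}^*)/2)$.
\end{proof}

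The next lemma contains the decisive move.

\begin{lem}\label{avg}
Let $A$ be finite and let $B\subset A$ have $2^r$ elements, $r\ge0$. Let $A'=A\sqcup\{b':b\in B\}\sqcup\{c\}$. The embedding $M\colon\ell_\infty(A)\to\ell_\infty(A')$ which extends $x$ by
\[
x(b')=x(b)\quad\text{for }b\in B,\qquad x(c)=2^{-r}\sum_{b\in B}x(b),
\]
is admissible.
\end{lem}

\begin{proof}
Define $L\colon\ell_\infty(A')\to\ell_\infty(A)$ by $(Lx)(b)=(x(b)+x(b'))/2$ for $b\in B$ and $(Lx)(a)=x(a)$ for $a\in A\setminus B$. Then $LM=I$, so $P=ML$ is a norm one projection onto the range of $M$. Set
\[
h_b=e_b-e_{b'},\qquad h_b^*=\frac{e_b^*-e_{b'}^*}2,\qquad \xi=e_c^*-2^{-r-1}\sum_{b\in B}(e_b^*+e_{b'}^*).
\]
The pairs $(e_c,\xi)$ and $(h_b,h_b^*)$, $b\in B$, form a biorthogonal system. Its vectors lie in $\ker P$, its functionals vanish on the range of $M$, and
\[
I=P+e_c\otimes\xi+\sum_{b\in B}h_b\otimes h_b^*.
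\]
All these properties are preserved by convex moves. It remains to correct the value $\|e_c\|\|\xi\|=2$.

Let $\chi_0=1,\chi_1,\ldots,\chi_{2^r-1}$ be the Haar functions on $B$, with values in $\{0,\pm1\}$ and in the usual order. Applying \eqref{move} along a binary tree replaces the pairs $(h_b,h_b^*)$ by
\[
u_k=\sum_{b\in B}\chi_k(b)h_b,\qquad u_k^*=\frac1{|\supp\chi_k|}\sum_{b\in B}\chi_k(b)h_b^*,\qquad 0\le k<2^r.
\]
These satisfy $\|u_k\|=\|u_k^*\|=1$. One more move, applied to $(e_c,\xi)$ and $(u_0,u_0^*)$, gives the vectors $y_\pm=e_c\pm u_0$ and the functionals
\[
g_+=\frac{\xi+u_0^*}2=\frac12\Big(e_c^*-2^{-r}\sum_{b\in B}e_{b'}^*\Big),\qquad
g_-=\frac{\xi-u_0^*}2=\frac12\Big(e_c^*-2^{-r}\sum_{b\in B}e_b^*\Big).
\]
Thus $\|y_\pm\|=\|g_\pm\|=1$, and we have an Auerbach system.

Order its vectors as $y_+,y_-,u_1,\ldots,u_{2^r-1}$. Clearly, $\|P+y_+\otimes g_+\|\le2$. Every later partial sum has the form
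\[
(P+e_c\otimes\xi)+\sum_{k=0}^l u_k\otimes u_k^*.
\]
The operator in parentheses preserves the coordinate $c$ and agrees with $P$ in all other coordinates, so it has norm one. The second operator sends $x$ to $\sum_b d(b)h_b$, where $d$ is a Haar partial sum of the function $b\mapsto h_b^*(x)$. Haar partial sums are conditional expectations, so this operator has norm at most one. This proves Definition \ref{ext}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{dyadic}]
We adjoin the points $c\in C$ one at a time. Let $2^r$ be a common denominator of the entries of $p_c$. By Lemma \ref{dup}, adjoin $2^rp_c(a)$ copies of each coordinate $a\in A^\circ$. Then apply Lemma \ref{avg} to the set $B$ of these $2^r$ copies. The coordinate $c$ receives the value $\sum_a p_c(a)x(a)$, and every other new coordinate is a copy of a coordinate in $A^\circ$. Lemma \ref{concat}(i) completes the proof.
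\end{proof}

\section{Main result for spaces of continuous functions}

Here we prove Theorem \ref{main1}. The theorem is trivial for finite $K$, so we assume that $K$ is infinite. The copies required by Theorem \ref{dyadic} will be represented by nearby points, and for this reason isolated points need separate treatment. We call a finite set $A\subset K$ {\it $\rho$-fine} if every point of $K\setminus A$ is at distance less than $\rho$ from some $a\in A$ which is not isolated in $K$. A finite superset of a $\rho$-fine set is $\rho$-fine.

\begin{lem}\label{part}
For every $\rho>0$ there is a $\rho$-fine set. If $A$ is $\rho$-fine, then there is a continuous partition of unity $(\varphi_a)_{a\in A}$ such that $\varphi_a(a)=1$, $\varphi_a$ vanishes outside the open ball $U(a,\rho)$, and $\varphi_a$ is the indicator of $\{a\}$ whenever $a$ is isolated.
\end{lem}

\begin{proof}
Cover the compact set of nonisolated points by finitely many open balls of radius $\rho$ centered in this set. The uncovered part of $K$ is compact and discrete, hence finite. Together with the centers it forms a $\rho$-fine set.

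Given a $\rho$-fine set $A$, let $U_a=\{a\}$ if $a\in A$ is isolated, and $U_a=U(a,\rho)\setminus(A\setminus\{a\})$ otherwise. These open sets cover $K$, and $a\in U_b$ only for $b=a$. Any partition of unity subordinate to this cover has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We construct numbers $\rho_n\to0$, $\rho_n$-fine sets $A_n$ with partitions $(\varphi^n_a)_{a\in A_n}$ as in Lemma \ref{part}, and admissible embeddings $M_n\colon\ell_\infty(A_n)\to\ell_\infty(A_{n+1})$. They will be chosen so that the isometries
\[
S_n\colon\ell_\infty(A_n)\to C(K),\qquad S_nx=\sum_{a\in A_n}x(a)\varphi_a^n,
\]
satisfy
\begin{equation}\label{inter}
\|S_{n+1}M_n-S_n\|\le2^{1-n}.
\end{equation}

Let $A_0$ consist of one nonisolated point and let $\rho_0$ exceed the diameter of $K$. Suppose that $A_n$ and its partition are given, and set $\Phi(t)=(\varphi_a^n(t))_{a\in A_n}\in\ell_1(A_n)$. Choose $0<\rho_{n+1}\le2^{-n}$ such that
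\begin{equation}\label{unif}
\dist(t,t')<\rho_{n+1}\implies\|\Phi(t)-\Phi(t')\|_1\le2^{-n}.
\end{equation}
Choose a finite set $C\subset K\setminus A_n$ such that $A_n\cup C$ is $\rho_{n+1}$-fine. Let $A^\circ$ be the set of points of $A_n$ which are not isolated in $K$. For $c\in C$ the probability vector $\Phi(c)$ is supported on $A^\circ$. Hence, there is a dyadic probability vector $p_c$ on $A^\circ$ with $\|p_c-\Phi(c)\|_1\le2^{-n}$.

Theorem \ref{dyadic} provides $D$, $\nu$, and an admissible embedding $M_n$. The points $\nu(d)$ are not isolated. We may therefore identify the elements $d\in D$ with distinct points of $K\setminus(A_n\cup C)$ such that $\dist(d,\nu(d))<\rho_{n+1}$. Set $A_{n+1}=A_n\cup C\cup D$ and choose its partition by Lemma \ref{part}.

Let $\|x\|\le1$. In each of the three cases in \eqref{dyadic0} we have
\[
|(M_nx)(b)-(S_nx)(b)|\le2^{-n}\qquad\text{for }b\in A_{n+1}.
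\]
If $\varphi_b^{n+1}(t)\ne0$, then \eqref{unif} gives $|(S_nx)(b)-(S_nx)(t)|\le2^{-n}$. Averaging over $b$ with the weights $\varphi_b^{n+1}(t)$ yields \eqref{inter}, and the induction is complete.

By \eqref{inter} the limits
\[
V_n=\lim_{l\to\infty}S_lM_{l-1}\cdots M_n
\]
exist in norm. They are isometries with $V_{n+1}M_n=V_n$ and $\|V_n-S_n\|\le2^{2-n}$. Let $E_n$ be the range of $V_n$. Then $\dim E_0=1$, and $E_{n+1}$ is an Auerbach extension of $E_n$. For $f\in C(K)$, uniform continuity gives $S_n(f|_{A_n})\to f$, and hence $V_n(f|_{A_n})\to f$. Thus $\bigcup E_n$ is dense, and Lemma \ref{concat}(ii) applies.
\end{proof}

\section{Preliminary results on norming functionals}

We now turn to Theorem \ref{main2}, and from here on the scalars are real. In this section we find copies of $\ell_p^d$ on which norming functionals can be computed approximately, and we make two calculations in $L_p$.

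Let $X$ be uniformly smooth. For $x\ne0$ let $Jx$ be the unique functional of norm one with $\ip{Jx}{x}=\|x\|$. It is the derivative of the norm at $x$, and $J(cx)=Jx$ for $c>0$. There is a nondecreasing function $\omega$ with $\omega(\tau)\to0$ as $\tau\to0$ such that
\begin{equation}\label{mod}
\|Jx-Jy\|\le\omega(\|x-y\|)\qquad\text{for }\|x\|,\|y\|\ge\tfrac12.
\end{equation}
Integration along a segment gives
\begin{equation}\label{taylor}
0\le\|y+v\|-\|y\|-\ip{Jy}{v}\le\|v\|\,\omega(\|v\|)\qquad\text{for }\|y\|\ge\tfrac34,\ \|v\|\le\tfrac14.
\end{equation}
In a space $L=L_p$, $1<p<\infty$, we denote these objects by $J_L$ and $\omega_L$. Thus $J_Lw=\|w\|^{1-p}w\pw$, where $w\pw=|w|^{p-1}\sgn w$.

We use the following case of the stabilization principle of Odell, Rosenthal, and Schlumprecht \cite{ors}. It is also contained in the approximate Ramsey property of the spaces $\ell_p^n$, see \cite{flmt}.

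\begin{thm}\label{ramsey}
Let $1<p<\infty$, $d\in\N$, and $\beta>0$. There is $N\in\N$ such that every $2$-Lipschitz function $\ell_p^N\to\R$ has oscillation at most $\beta$ on the unit sphere of some subspace isometric to $\ell_p^d$.
\end{thm}

\begin{lem}\label{embed}
Suppose that $X$ is uniformly smooth and that $\ell_p$, $1<p<\infty$, is finitely representable in $X$. Let $L$ be isometric to $\ell_p^d$, let $Z$ be a compact subset of $\{x\in X:\|x\|\le1/4\}$, and let $\eps>0$. Then there is a linear map $T\colon L\to X$ with $\|w\|\le\|Tw\|\le2\|w\|$ such that, whenever $\|w\|\ge1$ and $x\in Z$,
\begin{enumerate}[(i)]
\item $|\ip{J(Tw)}{x}|\le\eps$,
\item $\|T^*J(Tw+x)-\lambda J_Lw\|\le\eps$ for some $\lambda=\lambda(w,x)\ge1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Enlarge $Z$ so that $cZ\subset Z$ for $0\le c\le1$. By homogeneity it then suffices to treat $\|w\|=1$. Choose $\tau\in(0,1/4)$, and then $\beta>0$, such that
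\[
2\beta/\tau+\omega(\tau)+4\omega_L(\tau)\le\eps.
\]
Fix a finite $\beta/3$-net in $Z$. For $N$ large take $T_0\colon\ell_p^N\to X$ with $\|w\|\le\|T_0w\|\le2\|w\|$. Apply Theorem \ref{ramsey}, with $\beta/3$ in place of $\beta$, successively to the functions $w\mapsto\|T_0w+x\|$, where $x$ runs over the net. Restricting $T_0$ gives $T\colon L\to X$ such that
\begin{equation}\label{osc}
\big|\|Tw+x\|-\|Tw'+x\|\big|\le\beta\qquad\text{for }\|w\|=\|w'\|=1,\ x\in Z.
\end{equation}

Taking $w'=-w$, we see that $\|Tw+\tau x\|$ and $\|Tw-\tau x\|$ differ by at most $\beta$. By \eqref{taylor}, $2\tau|\ip{J(Tw)}{x}|\le\beta+\tau\omega(\tau)$, which proves (i).

Set $F=T^*J(Tw+x)$. Suppose that $\|v\|\le1$ and $\ip{J_Lw}{v}=0$. By \eqref{taylor} in $L$, the vector $w+\tau v$ is within $\tau\omega_L(\tau)$ of the unit sphere. Hence, \eqref{osc} gives
\[
\tau F(v)\le\|T(w+\tau v)+x\|-\|Tw+x\|\le\beta+2\tau\omega_L(\tau).
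\]
The same holds for $-v$, so $|F(v)|\le\eps/2$. The projection $v\mapsto v-\ip{J_Lw}{v}w$ onto $\ker J_Lw$ has norm at most $2$. Therefore $\|F-\lambda J_Lw\|\le\eps$, where
\[
\lambda=F(w)=\|Tw+x\|-\ip{J(Tw+x)}{x}\ge\tfrac34-\tfrac14.\qedhere
\]
\end{proof}

The assumption $p\ne2$ enters only through the next lemma. Let $\Sigma$ be the uniform probability space with four points, and define functions on $\Sigma$ by
\[
\zeta=(2,1,-1,-2),\qquad h=\sgn(p-2)\,(1,-1,-1,1),\qquad q=\sgn(p-2)\,(1,-2,2,-1).
\]
All three have mean zero. On a power of $\Sigma$ we write $\zeta_l,h_l,q_l$ for these functions of the $l$th coordinate. For an array $t=(t_{jk})$, where $1\le j,k\le m$ and $j\ne k$, set
\[
\zeta_k^t=\zeta_k+\sum_{l\ne k}t_{lk}q_l.
\]
The largest absolute value of an entry of an array $t$ is denoted by $|t|$.

\begin{lem}\label{model}
Let $1<p<\infty$, $p\ne2$, and $\kappa=|2^{p-2}-1|$.
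\begin{enumerate}[(i)]
\item Let $\mu(a)=\E(\zeta+ah)\pw$. There are $\alpha\in(0,1/2]$ and $\mu_0>0$ such that $\pm\mu(\pm\alpha)\ge\mu_0$.
\item Let $m\ge2$ and $G_{jk}(t)=\E\big[(\zeta_j^t)\pw\zeta_k^t\big]$ for $j\ne k$. For all sufficiently small $\tau>0$,
\[
|t|\le\tau\text{ and }t_{jk}=\pm\tau\implies\pm G_{jk}(t)\ge\kappa\tau/2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Since $\zeta$ does not vanish, $\mu$ and $G_{jk}$ are smooth near $0$. We have $\mu(0)=0$ and
\[
\mu'(0)=(p-1)\E[|\zeta|^{p-2}h]=(p-1)\kappa/2>0,
\]
which gives (i). By independence $G_{jk}(0)=0$, and the linear part of $G_{jk}$ at $0$ is
\[
\sum_{l\ne k}t_{lk}\E[\zeta_j\pw q_l]+(p-1)\sum_{l\ne j}t_{lj}\E[|\zeta_j|^{p-2}q_l\zeta_k].
\]
Direct calculation shows that $\E[\zeta\pw q]=\kappa$ and $\E[q\zeta]=0$. Hence, the first sum equals $\kappa t_{jk}$ and the second vanishes. Thus $G_{jk}(t)=\kappa t_{jk}+o(|t|)$, which gives (ii).
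\end{proof}

Finally, set $\bar p=\max(p,2)$. If $\phi_1,\ldots,\phi_k$ are independent, have mean zero, and are bounded by $3$, then their sum has $L_2$ norm at most $3\sqrt k$ and $L_\infty$ norm at most $3k$. Consequently,
\begin{equation}\label{lln}
\|\phi_1+\ldots+\phi_k\|_p\le3k^{1-1/\bar p}.
\end{equation}

\section{Basis-to-basis result with a disappearing vector}

In this section we enlarge a finite Auerbach system so that it nearly spans a prescribed vector. For unit vectors $\mathbf x=(x_1,\ldots,x_n)$ in a uniformly smooth space, set
\[
\Gamma(\mathbf x)=(\ip{Jx_i}{x_j})_{i\ne j}\in\R^{n(n-1)}.
\]
Then $(x_i,Jx_i)$ is an Auerbach system if and only if $\Gamma(\mathbf x)=0$. The enlargement disturbs the old vectors slightly. Hence, we work with families of systems in which this equation remains solvable after a perturbation.

\begin{defn}\label{stable}
A {\it family of length $n$} is a continuous map $\mathbf x$ from a nonempty compact metric space $Q$ to the $n$-tuples of unit vectors in $X$. It is {\it $r$-stable} if the following holds. For every nonempty compact convex subset $B$ of a Euclidean space and all continuous maps
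\[
e\colon Q\times B\to[-r,r]^{n(n-1)},\qquad g\colon Q\times B\to B,
\]
there is $(\theta,b)\in Q\times B$ such that
\[
\Gamma(\mathbf x(\theta))=e(\theta,b)\qquad\text{and}\qquad g(\theta,b)=b.
\]
The family is {\it stable} if it is $r$-stable for some $r>0$.
\end{defn}

By Brouwer's theorem, every family of length one is stable. The main result of the section is as follows.

\begin{thm}\label{step}
Suppose that $X$ is uniformly smooth and that $\ell_p$ is finitely representable in $X$ for some $p\in(1,\infty)$, $p\ne2$. Let $\mathbf x$ be a stable family of length $n$ on $Q$, let $z\in X$ be a unit vector, and let $\gamma\in(0,1)$. Then there are a stable family $\mathbf x'$ of length $n'>n$ on a space $Q'$ and a continuous map $\pi\colon Q'\to Q$ such that for all $\theta'\in Q'$,
\begin{align}
\label{step1}\|x_i'(\theta')-x_i(\pi(\theta'))\|&\le\gamma\qquad\text{for }i=1,\ldots,n,\\
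\label{step2}\dist(z,\lspan\mathbf x'(\theta'))&\le\gamma.
\end{align}
\end{thm}

We first observe that only the near solutions in a stable family matter.

\begin{lem}\label{restr}
If $\mathbf x$ is $r$-stable on $Q$ and $0<r_1\le r$, then its restriction to the set $Q_1=\{\theta:|\Gamma(\mathbf x(\theta))|\le r_1\}$ is $r_1$-stable.
\end{lem}

\begin{proof}
Taking $e=0$ shows that $Q_1\ne\varnothing$. Given $e$ and $g$ on $Q_1\times B$, extend them to $Q\times B$ by Tietze's theorem and compose with the nearest point projections onto $[-r_1,r_1]^{n(n-1)}$ and $B$. A solution $(\theta,b)$ for the extended maps has $\theta\in Q_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
By Lemma \ref{restr} we may assume that $\mathbf x$ is $r$-stable and $|\Gamma(\mathbf x(\theta))|\le r\le1/(8n)$ on $Q$. Set $x_0(\theta)=z$. We usually omit $\theta$ from the notation.

\medskip
\noindent\textbf{Step 1.} {\it Choice of constants.} Let $\alpha,\mu_0,\kappa$ be as in Lemma \ref{model}. Set $R=3(n+2)$ and $\lambda_0=R^{1-p}/2$. Choose $\eta>0$, $\delta>0$, an integer $m\ge2$, $\tau>0$, $\sigma>0$, and $\eps>0$, in this order, such that
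\begin{align}
\label{c1}4\eta&\le\gamma, & \omega(2\eta)+4\eta&\le r/2,\\
\label{c2}\delta&\le1/(24n), & \omega(7n\delta)&\le\eta\lambda_0\mu_0/4,\\
\label{c3}Rm^{-1/\bar p}&\le\gamma\delta/8, & 2m\tau&\le\gamma\delta/8,\\
\label{c4}\sigma&\le\delta, & 2R\,\omega(2n\sigma)&\le\lambda_0\kappa\tau/8,\\
\label{c5}R\eps&\le\lambda_0\kappa\tau/8, & \eps/\delta+\eps&\le\eta\lambda_0\mu_0/4,
\end{align}
and such that Lemma \ref{model}(ii) holds for $\tau$. Next, choose a finite set $Q_0\subset Q$ such that for each $\theta\in Q$ there is $\theta_0\in Q_0$ with
\begin{equation}\label{net}
\omega(\|x_i(\theta)-x_i(\theta_0)\|)\le\sigma/(16R)\qquad\text{for }i=1,\ldots,n.
\end{equation}
Finally, set $\beta=\sigma/(8(2n+2+m))$ and fix an integer
\begin{equation}\label{bigN}
N\ge m+3n(n+2)|Q_0|(6/\beta)^{\bar p}.
\end{equation}

Let $\Omega$ be the disjoint union of $n+2$ copies $\Omega_*,\Omega_0,\ldots,\Omega_n$ of $\Sigma^N$, each of measure one. Let $v_*,v_0,\ldots,v_n$ be their indicators. We regard $\zeta_l,h_l,q_l$ as functions on every copy. Apply Lemma \ref{embed} to $L=L_p(\Omega)$, the number $\eps$, and the compact set
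\[
Z=\Big\{\sum_{i=0}^n d_ix_i(\theta):\theta\in Q,\ |d_i|\le3\delta\Big\},
\]
which lies in the ball of radius $1/4$ by \eqref{c2}. Let $T\colon L\to X$ be the resulting map.

\medskip
\noindent\textbf{Step 2.} {\it The old vectors.} Define
\[
\hat x_i=x_i+\eta Tv_i\quad(0\le i\le n),\qquad x_i'=\hat x_i/\|\hat x_i\|\quad(1\le i\le n).
\]
Then $\|\hat x_i-x_i\|\le2\eta$ and $\|x_i'-x_i\|\le4\eta$. By \eqref{mod} and \eqref{c1} we have $3/4\le\|\hat x_i\|\le5/4$ and
\begin{equation}\label{old}
|\Gamma(x_1',\ldots,x_n')-\Gamma(\mathbf x)|\le r/2.
\end{equation}
In particular, $|\ip{J\hat x_i}{\hat x_l}|\le2r\le1/(4n)$ for distinct $i,l\ge1$. Hence, for real numbers $d_1,\ldots,d_n$,
\begin{equation}\label{dom}
|d_i|=\max_l|d_l|\implies\sgn(d_i)\Big\langle J\hat x_i,\sum_{l=1}^nd_l\hat x_l\Big\rangle\ge\frac{|d_i|}2.
\end{equation}
So the matrix $(\ip{J\hat x_i}{\hat x_l})_{i,l=1}^n$ is invertible. It follows that there are continuous functions $c_0=1,c_1,\ldots,c_n$ on $Q$ such that
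\begin{equation}\label{udef}
u=\sum_{i=0}^nc_i\hat x_i\qquad\text{satisfies}\qquad\ip{J\hat x_i}{u}=0\quad\text{for }i=1,\ldots,n.
\end{equation}
By \eqref{dom} we have $|c_i|\le3$, and hence $\|u\|\le5n$.

Call an index $l\le N$ {\it bad} if $|\ip{J\hat x_i(\theta_0)}{T(v\phi_l)}|>\beta$ for some
\[
1\le i\le n,\qquad\theta_0\in Q_0,\qquad v\in\{v_*,v_0,\ldots,v_n\},\qquad\phi\in\{\zeta,h,q\}.
\]
Suppose that $k$ indices are bad for the same $(i,\theta_0,v,\phi)$. Summing over them with suitable signs and using \eqref{lln} gives $k\beta\le6k^{1-1/\bar p}$, that is, $k\le(6/\beta)^{\bar p}$. By \eqref{bigN}, at least $m$ indices are not bad. We relabel the coordinates of $\Sigma^N$ so that $1,\ldots,m$ are such indices.

\medskip
\noindent\textbf{Step 3.} {\it The new vectors.} Let $B_0$ be the box of all triples $(a,s,t)$ of arrays with
\[
|a_{ji}|\le\alpha\quad(0\le i\le n),\qquad|s_{ij}|\le\sigma\quad(1\le i\le n),\qquad|t_{jk}|\le\tau\quad(j\ne k),
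\]
where $1\le j,k\le m$. Let $Q'=Q\times B_0$ and let $\pi$ be the projection onto $Q$. For $j=1,\ldots,m$ define continuous functions on $Q'$ by
\begin{equation}\label{new}
w_j=v_*\zeta_j^t+\sum_{i=0}^nv_i(\zeta_j+a_{ji}h_j),\qquad y_j=Tw_j+\delta u+\sum_{i=1}^ns_{ij}\hat x_i.
\end{equation}
We will also use the decomposition
\begin{equation}\label{bar}
Tw_j+\delta u=T\bar w_j+\bar x,\qquad\text{where }\ \bar w_j=w_j+\delta\eta\sum_{i=0}^nc_iv_i,\quad\bar x=\delta\sum_{i=0}^nc_ix_i\in Z.
\end{equation}
The functions $w_j$ and $\bar w_j$ are bounded by $3$. On $\Omega_*$ both equal $\zeta_j^t$, whose conditional expectation given the $j$th coordinate is $\zeta_j$. Therefore
\[
1\le\|w_j\|,\|\bar w_j\|\le R,\qquad\|y_j-Tw_j\|\le7n\delta,\qquad\tfrac12\le\|y_j\|\le3R.
\]
By Lemma \ref{embed}(ii), for $w\in\{w_j,\bar w_j\}$ and $x\in Z$ there is $\lambda\ge\lambda_0$ such that
\begin{equation}\label{compute}
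\Big|\ip{J(Tw+x)}{Tv}-\lambda\int_\Omega w\pw v\Big|\le\eps\|v\|\qquad\text{for all }v\in L.
\end{equation}

The function $w_j$ is a combination of at most $2n+2+m$ functions $v\phi_l$ with $l\le m$, and the coefficients lie in $[-1,1]$. Thus $|\ip{J\hat x_i(\theta_0)}{Tw_j}|\le\sigma/8$ for $\theta_0\in Q_0$. Since $\hat x_i(\theta)-\hat x_i(\theta_0)=x_i(\theta)-x_i(\theta_0)$ and $\|Tw_j\|\le2R$, we deduce from \eqref{net} that
\begin{equation}\label{small}
|\ip{J\hat x_i}{Tw_j}|\le\sigma/4\qquad\text{on }Q',\text{ for }i=1,\ldots,n.
\end{equation}

Set $n'=n+m$ and $x'_{n+j}=y_j/\|y_j\|$. Property \eqref{step1} follows from Step 2 and \eqref{c1}. By \eqref{udef} and \eqref{new}, the span of $\mathbf x'$ contains the vector
\[
z+\eta Tv_0+\frac1{\delta m}\sum_{j=1}^mTw_j.
\]
Applying \eqref{lln} on each of the $n+2$ parts of $\Omega$, and then \eqref{c3}, we get
\[
\Big\|\frac1m\sum_{j=1}^mw_j\Big\|\le Rm^{-1/\bar p}+2m\tau\le\frac{\gamma\delta}4.
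\]
Hence, $\dist(z,\lspan\mathbf x')\le2\eta+\gamma/2\le\gamma$, which is \eqref{step2}.

\medskip
\noindent\textbf{Step 4.} {\it Stability.} We show that $\mathbf x'$ is $r'$-stable whenever
\begin{equation}\label{c6}
0<r'\le r/2\qquad\text{and}\qquad(3R+2)r'<\tfrac14\min(\eta\lambda_0\mu_0,\ \sigma,\ \lambda_0\kappa\tau).
\end{equation}
Let $B$ and continuous maps $e'$, $g'$ on $Q'\times B$ be given as in Definition \ref{stable}, with $|e'|\le r'$. Put $e'_{n+j,0}=0$. To the coordinates $a_{ji}$, $s_{ij}$, $t_{jk}$ of $B_0$ we attach, respectively, the functions
\begin{align*}
F^1_{ji}&=\ip{Jy_j}{\hat x_i}-e'_{n+j,i}\|\hat x_i\|,\\
F^2_{ij}&=\ip{J\hat x_i}{y_j}-e'_{i,n+j}\|y_j\|,\\
F^3_{jk}&=\ip{Jy_j}{y_k}-e'_{n+j,n+k}\|y_k\|.
\end{align*}
Let $\Pi$ be the nearest point projection onto the box $B_0$, and let $e^\circ$ be the part of $e'$ with both indices in $\{1,\ldots,n\}$. On $Q\times(B_0\times B)$ define
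\[
e=e^\circ+\Gamma(\mathbf x)-\Gamma(x_1',\ldots,x_n'),\qquad g=\big(\Pi(a-F^1,s-F^2,t-F^3),\ g'\big).
\]
By \eqref{old} we have $|e|\le r$. The $r$-stability of $\mathbf x$, applied with the convex set $B_0\times B$, gives a point $(\theta,a,s,t,b)$ at which
\[
\Gamma(x_1',\ldots,x_n')=e^\circ,\qquad g'=b,\qquad(a,s,t)=\Pi(a-F^1,s-F^2,t-F^3).
\]
It remains to show that $F^1$, $F^2$, and $F^3$ vanish at this point, because then $\Gamma(\mathbf x')=e'$. By the last equation, an entry of these arrays can be nonzero only if its coordinate is at an endpoint of its interval and the two have opposite signs. We exclude this in three cases.

\medskip
\noindent\textbf{Case 1.} Assume that $a_{ji}=\pm\alpha$. By \eqref{mod} and \eqref{c2},
\[
|\ip{Jy_j}{\hat x_i}-\ip{J(Tw_j)}{\hat x_i}|\le2\omega(7n\delta)\le\eta\lambda_0\mu_0/2.
\]
Since $\delta x_i\in Z$, Lemma \ref{embed}(i) gives $|\ip{J(Tw_j)}{x_i}|\le\eps/\delta$. Moreover, $\int w_j\pw v_i=\mu(a_{ji})$. Hence, \eqref{compute} with $x=0$ and \eqref{c5} yield $\lambda\ge\lambda_0$ such that
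\[
|\ip{J(Tw_j)}{\hat x_i}-\eta\lambda\mu(a_{ji})|\le\eps/\delta+\eps\le\eta\lambda_0\mu_0/4.
\]
By Lemma \ref{model}(i) and \eqref{c6} we get $\pm F^1_{ji}\ge\eta\lambda_0\mu_0/4-2r'>0$. The signs are not opposite, and we conclude that $F^1=0$.

\medskip
\noindent\textbf{Case 2.} Assume that $s_{ij}=\pm\sigma$. Apply \eqref{small}, \eqref{udef}, and \eqref{dom} to the three terms of $y_j$ in \eqref{new}. This gives
\[
\pm F^2_{ij}\ge-\sigma/4+\sigma/2-3Rr'>0.
\]
We conclude that $F^2=0$.

\medskip
\noindent\textbf{Case 3.} Assume that $t_{jk}=\pm\tau$. We already know that $F^1=0$, so $|\ip{Jy_j}{\hat x_i}|\le2r'$ for $0\le i\le n$. The vector $y_k-Tw_k$ is a combination of $\hat x_0,\ldots,\hat x_n$, and the absolute values of its coefficients add up to at most $5n\delta\le1$. Thus
\[
|\ip{Jy_j}{y_k}-\ip{Jy_j}{Tw_k}|\le2r'.
\]
By \eqref{bar} we have $\|y_j-(T\bar w_j+\bar x)\|\le2n\sigma$. Hence, \eqref{mod}, \eqref{compute}, \eqref{c4}, and \eqref{c5} yield $\lambda\ge\lambda_0$ such that
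\[
\Big|\ip{Jy_j}{Tw_k}-\lambda\int_\Omega\bar w_j\pw w_k\Big|\le2R\,\omega(2n\sigma)+R\eps\le\lambda_0\kappa\tau/4.
\]
On each $\Omega_i$, $0\le i\le n$, the function $\bar w_j$ depends only on the $j$th coordinate, while $w_k$ depends only on the $k$th coordinate and has mean zero. So only $\Omega_*$ contributes to the integral, which equals $G_{jk}(t)$. By Lemma \ref{model}(ii) and \eqref{c6},
\[
\pm F^3_{jk}\ge\lambda_0\kappa\tau/4-(3R+2)r'>0.
\]
We conclude that $F^3=0$. Therefore, $\mathbf x'$ is stable.
\end{proof}

\section{Main result for uniformly convex and uniformly smooth spaces}

We now deduce Theorem \ref{main2} by iterating Theorem \ref{step} in $X$ and in $X^*$. Recall that if $X$ is uniformly convex and uniformly smooth, then it is reflexive and $X^*$ has the same two properties. The duality map of $X^*$ is the inverse of $J$ on the unit spheres.

\begin{lem}\label{dual}
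Let $X$ be as in Theorem \ref{main2}.
\begin{enumerate}[(i)]
\item Both $X$ and $X^*$ satisfy the assumptions on the space in Theorem \ref{step}.
\item A family $\mathbf x$ is stable in $X$ if and only if $J\mathbf x=(Jx_1,\ldots,Jx_n)$ is stable in $X^*$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Pisier's theorem \cite{pis}, if a space has nontrivial type and cotype $s<\infty$, then its dual has type $s/(s-1)$. Also, the dual of a space of type $s>1$ has cotype $s/(s-1)$. Thus the dual of a near-Hilbert space is near-Hilbert. Since $X=X^{**}$, the space $X^*$ is not near-Hilbert.

The Maurey-Pisier theorem \cite{mpi} states that $\ell_p$ is finitely representable in an infinite-dimensional space when $p$ is the supremum of its types or the infimum of its cotypes. For each of $X$ and $X^*$, one of these two numbers differs from $2$. Uniform convexity excludes the values $1$ and $\infty$.

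(ii) The array $\Gamma(J\mathbf x)$, computed in $X^*$, is the transpose of $\Gamma(\mathbf x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The space $X^*$ is separable. Choose unit vectors $z_l\in X$ for even $l$, and unit functionals $z_l\in X^*$ for odd $l\ge3$, so that each of the two sequences lists every element of a dense subset of the unit sphere infinitely often.

We construct stable families $\mathbf x^l$ on spaces $Q_l$, of lengths $n_1<n_2<\ldots$, and continuous maps $\pi_l\colon Q_{l+1}\to Q_l$ such that everywhere
\begin{align}
\label{f1}|\Gamma(\mathbf x^l)|&\le2^{-l}/n_l,\\
\label{f2}\|x_i^{l+1}-x_i^l\circ\pi_l\|+\|Jx_i^{l+1}-Jx_i^l\circ\pi_l\|&\le2^{-l}/n_l&&\text{for }i\le n_l,\\
\label{f3}\dist(z_l,\lspan\mathbf x^l)&\le2^{-l}&&\text{for even }l,\\
\label{f4}\dist(z_l,\lspan J\mathbf x^l)&\le2^{-l}&&\text{for odd }l\ge3.
\end{align}
Start with any family of length one. To obtain $\mathbf x^{l+1}$, apply Theorem \ref{step} to $\mathbf x^l$ in $X$ if $l+1$ is even, and to $J\mathbf x^l$ in $X^*$ if $l+1$ is odd. This is permitted by Lemma \ref{dual}. Both $J$ and $J^{-1}$ are uniformly continuous on the unit spheres, so \eqref{f2}--\eqref{f4} hold if $\gamma$ is small enough. Then restrict the new family by Lemma \ref{restr} to get \eqref{f1}.

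An inverse limit of nonempty compact metric spaces is nonempty. Hence, there are points $\theta_l\in Q_l$ with $\pi_l(\theta_{l+1})=\theta_l$ for all $l$. From now on $x_i^l$ stands for $x_i^l(\theta_l)$. By \eqref{f2}, the limits $x_i=\lim_lx_i^l$ exist, they are unit vectors, and
\begin{equation}\label{f5}
\|x_i-x_i^l\|+\|Jx_i-Jx_i^l\|\le2^{1-l}/n_l\qquad\text{for }i\le n_l.
\end{equation}
Letting $l\to\infty$ in \eqref{f1} shows that $(x_i,Jx_i)_{i\in\N}$ is an Auerbach system.

Let $l$ be even. By \eqref{f3} there is a vector $y=\sum_{i\le n_l}d_ix_i^l$ with $\|z_l-y\|\le2^{-l}$. If $|d_i|$ is the largest of the numbers $|d_1|,\ldots,|d_{n_l}|$, then \eqref{f1} gives $|d_i|/2\le|\ip{Jx_i^l}{y}|\le2$. Hence, by \eqref{f5},
\[
\Big\|z_l-\sum_{i\le n_l}d_ix_i\Big\|\le9\cdot2^{-l}.
\]
It follows that the vectors $x_i$ span a dense subspace of $X$. The same argument with \eqref{f4} shows that the functionals $Jx_i$ span a dense subspace of $X^*$. In particular, they separate the points of $X$.
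\end{proof}

We close with some classical spaces to which the theorem applies.

\begin{cor}\label{examples}
Let $1<p<\infty$. The following real spaces have Auerbach bases:
\begin{enumerate}[(i)]
\item every closed subspace and every quotient of $\ell_p$,
\item for $p>2$, every closed subspace of $L_p[0,1]$ which is not isomorphic to a Hilbert space,
\item the Sobolev space $W^{k,p}(U)$ on a nonempty open set $U\subset\R^d$, with the norm $(\sum_{|\nu|\le k}\|\partial^\nu f\|_p^p)^{1/p}$.
\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $p\ne2$ and that the space is infinite-dimensional. In a reflexive space the functionals of an Auerbach basis form an Auerbach basis of the dual. Hence, the case of quotients follows from that of subspaces. Each remaining space is isometric to a separable subspace of an $L_p$ space, so it is uniformly convex and uniformly smooth. Each also contains an isomorphic copy of $\ell_p$. This is classical in (i), it is the theorem of Kadec and Pe\l czy\'nski \cite{kp} in (ii), and it is seen from disjointly supported functions in (iii). Thus none of them is near-Hilbert, and Theorem \ref{main2} applies.
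\end{proof}

\begin{thebibliography}{99}

\bibitem{ban} S. Banach, \emph{Th\'eorie des op\'erations lin\'eaires}, Warszawa, 1932.

\bibitem{bog} R. Bogucki, \emph{On explicit constructions of Auerbach bases in separable Banach spaces}, arXiv:1308.4429.

\bibitem{bj} M. Bownik, J. Jasper, \emph{Diagonals of self-adjoint operators I: compact operators}, arXiv preprint, December 2022.

\bibitem{bjs} M. Bownik, J. Jasper, B. Siudeja, \emph{The Schur-Horn theorem for unbounded operators with discrete spectrum}, Bull. Lond. Math. Soc. \textbf{49} (2017).

\bibitem{day} M. M. Day, \emph{On the basis problem in normed spaces}, Proc. Amer. Math. Soc. \textbf{13} (1962).

\bibitem{flmt} V. Ferenczi, J. Lopez-Abad, B. Mbombo, S. Todorcevic, \emph{Amalgamation and Ramsey properties of $L_p$ spaces}, Adv. Math. \textbf{369} (2020).

\bibitem{glt} B. V. Godun, B.-L. Lin, S. L. Troyanski, \emph{On Auerbach bases}, Contemp. Math. \textbf{144} (1993).

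\bibitem{hkr} P. H\'ajek, T. Kania, T. Russo, \emph{Separated sets and Auerbach systems in Banach spaces}, Trans. Amer. Math. Soc. \textbf{373} (2020).

\bibitem{kp} M. I. Kadec, A. Pe\l czy\'nski, \emph{Bases, lacunary sequences and complemented subspaces in the spaces $L_p$}, Studia Math. \textbf{21} (1962).

\bibitem{ll} A. J. Lazar, J. Lindenstrauss, \emph{Banach spaces whose duals are $L_1$ spaces and their representing matrices}, Acta Math. \textbf{126} (1971).

\bibitem{mpi} B. Maurey, G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. \textbf{58} (1976).

\bibitem{mp} E. Michael, A. Pe\l czy\'nski, \emph{Peaked partition subspaces of $C(X)$}, Illinois J. Math. \textbf{11} (1967).

\bibitem{ors} E. Odell, H. P. Rosenthal, Th. Schlumprecht, \emph{On weakly null FDD's in Banach spaces}, Israel J. Math. \textbf{84} (1993).

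\bibitem{opi} Z. Opial, \emph{Weak convergence of the sequence of successive approximations for nonexpansive mappings}, Bull. Amer. Math. Soc. \textbf{73} (1967).

\bibitem{op} R. I. Ovsepian, A. Pe\l czy\'nski, \emph{On the existence of a fundamental total and bounded biorthogonal sequence in every separable Banach space, and related constructions of uniformly bounded orthonormal systems in $L^2$}, Studia Math. \textbf{54} (1975).

\bibitem{pel} A. Pe\l czy\'nski, \emph{All separable Banach spaces admit for every $\eps>0$ fundamental total and bounded by $1+\eps$ biorthogonal sequences}, Studia Math. \textbf{55} (1976).

\bibitem{pis} G. Pisier, \emph{Holomorphic semi-groups and the geometry of Banach spaces}, Ann. of Math. \textbf{115} (1982).

\bibitem{pli} A. Plichko, \emph{M-bases in separable and reflexive Banach spaces}, Ukrain. Mat. Zh. \textbf{29} (1977).

\bibitem{tse} A. Tselishchev, \emph{Almost Auerbach, Markushevich and Schauder bases in Hilbert and Banach spaces}, arXiv:2406.16467.

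\bibitem{ver} R. Vershynin, \emph{On constructions of strong and uniformly minimal M-bases in Banach spaces}, Arch. Math. \textbf{74} (2000).

\bibitem{ww} A. Weber, M. Wojciechowski, \emph{On the Pe\l czy\'nski conjecture on Auerbach bases}, Commun. Contemp. Math. \textbf{19} (2017).

\end{thebibliography}
\end{document}
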